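\documentclass[twocolumn,superscriptaddress]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\tw}{t_\mathrm{w}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\s}{\sigma}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{The equilibrium overlap distribution bounds the aging response of a spin glass at finite times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aging experiments on spin glasses are interpreted through a conjectured
identity, $T\chi=S(C)$, between the response at correlation $C$ and a double
integral $S$ of the equilibrium overlap distribution. Its finite-time form, the
statics-dynamics dictionary, rests on simulations and on a fitted effective
size. Here we prove one half of this relation at weak but finite field: $S$ is
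an upper bound on the susceptibility read from the area under the magnetization
curve, whatever the field protocol. For the Edwards-Anderson model, the bound
involves the overlap of two clones and a thermodynamically defined $S$. Its
error is explicit, and is governed by the excess free energy divided by the
squared field. After adding a finite-range perturbation of vanishing strength,
the bound holds with the ordinary autocorrelation and the ordinary finite-size
distribution $P(q,L)$. Slow ramps reach the maximum of $S$. Finite-time data
thus constrain the order parameter without a scaling ansatz, a coherence length
or any assumption on the aging dynamics.
\end{abstract}
\maketitle

A macroscopic spin glass does not equilibrate below its critical temperature,
yet its theory is built on an equilibrium object, the distribution $P(q,L)$ of
the overlap between two replicas of size $L$. The proposed link is the
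generalized fluctuation-dissipation relation~\cite{CK,FMPP}. It states that, at
long times, the response $T\chi$ plotted against the correlation $C$ approaches
the large-$L$ limit of
\begin{equation}\label{eq:S}
S(C,L)=\int_C^1\!\mathrm{d}c\;x(c,L)=1-\E\langle\max(C,|q|)\rangle_L ,
\end{equation}
where $x(c,L)$ is the probability that $|q|\le c$.

Following Barrat and Berthier~\cite{BB}, Baity-Jesi \emph{et al.}~\cite{Janus}
replaced this limit by a statics-dynamics dictionary (SDD),
\begin{equation}\label{eq:SDD}
T\chi(t+\tw,\tw)=S\big(C(t+\tw,\tw),L_\mathrm{eff}\big).
\end{equation}
Their three-dimensional simulations are fitted by
$L_\mathrm{eff}\approx2.59\,\xi(t+\tw)[1+\sqrt{\tw/(t+\tw)}]$, with $\xi$ the
coherence length (see Ref.~\cite{review} for a review). Since $S(C,L)$ is seen
to grow with $L$, Eq.~\eqref{eq:SDD} can be solved only if the data stay below
the infinite-size curve. They observed this for the spin glass and found that it
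fails for the two-dimensional ferromagnet. They attributed the failure,
heuristically, to the slow relaxation of the energy density.

Existing theory does not say when the data must lie below the curve. The argument
of Franz, M\'ezard, Parisi and Peliti~\cite{FMPP}, on which later
developments build~\cite{Kurchan,CCKM}, concerns infinite times. It assumes
stochastic stability and a linear regime that is uniform in time. The inequality
of Cugliandolo, Dean and Kurchan~\cite{CDK} holds at finite times, but it does not
involve $P(q)$. Recent rigorous work on overlaps~\cite{AL,highD} deals with
equilibrium.

Here we show that the static curve is a thermodynamic limit on the response. A
glass that retains memory of its past can only reach a limited set of
low-lying states, and $S$ measures how much free energy a field can gain from
them. The second law turns this into a bound on any magnetization experiment. To
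our knowledge, it is the first proved relation at finite times between aging data
and the whole curve $S(C)$ of a finite-dimensional spin glass.

\paragraph*{The experiment}
We consider the $\pm J$ Edwards-Anderson (EA) model with heat-bath dynamics, at
any temperature $T=1/\beta>0$, on a periodic lattice of $V=M^D$ sites, $D\ge2$
(Appendix~\ref{app:model}). All bounds are uniform in $M$. The sample is quenched
at time $0$, its configuration is recorded at $t_0$, and it stays in zero field
until $\tw\ge t_0$. An arbitrary prescribed field $H(s)$ then acts until $t+\tw$.
By gauge symmetry, a uniform field is equivalent to a field $H(s)\eta_i$ with
independent random signs $\eta_i$. We use the second form.

Let $m(s)$ be the mean magnetization along $\eta$, let $m=m(t+\tw)$, and let
$W=\int H(s)\,\mathrm{d}m(s)$ be the work per spin. For any $H>0$ we define
\begin{equation}\label{eq:chi}
\bar\chi=\frac{2(Hm-W)}{H^2},\qquad \lambda=\beta H .
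\end{equation}
For a ramp that ends at $H$, this is the normalized area
$2H^{-2}\int m(s)\,\mathrm{d}H(s)$ under the magnetization curve. If the response
is linear, it is an average of the susceptibility in Eq.~\eqref{eq:SDD},
\begin{equation}
\bar\chi=\frac2{H^2}\iint_{u<s}\chi(s,u)\,\mathrm{d}H(u)\,\mathrm{d}H(s).
\end{equation}
We do not assume linearity. A sudden step of height $h$ is also covered, with the
loss of a factor two: $H=2h$ gives $\bar\chi=m/(2h)$.

Memory is measured by the correlation or by the clone overlap~\cite{BBM},
\begin{align}
C&=V^{-1}\,\E\,\s(t_0)\cdot\s(t+\tw),\\
Q&=V^{-1}\,\E\,\big|\E[\s(t+\tw)\,|\,J,\s(t_0)]\big|^2 .
\end{align}
The two clones share the couplings $J$ and $\s(t_0)$, and have independent noises
and signs $\eta$.

Finally, let $\mu$ be the Gibbs measure at $H=0$ and $\KL$ the relative entropy.
We set
\begin{align}
\delta_0&=V^{-1}\E\,\KL\big(\mathrm{law}[\s(t_0)|J]\,\big\|\,\mu\big),\\
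\delta&=V^{-1}\E\,\KL\big(\mathrm{law}[\s(\tw)|J,\s(t_0)]\,\big\|\,\mu\big).
\end{align}
These are excess free-energy densities, in units of $T$.

\paragraph*{A bound for the EA model}
The static side is an equilibrium sample of $N=L^D$ spins at $H=0$, with
Gibbs average $\langle\cdot\rangle$. For a standard Gaussian vector $g$ and
$0<x\le1$, let
\begin{align}
G_J(x)&=\frac{2}{x\lambda^2N}\ln\E_g\langle e^{\lambda g\cdot\s}\rangle^x,
\label{eq:G}\\
S_{\lambda,L}(C)&=\inf_{0<x\le1}\,[\E\,G_J(x)-xC],\quad 0\le C\le1 .
\label{eq:Sl}
\end{align}
Fractional moments of this type are a known probe of replica-symmetry
breaking~\cite{CCKM,Monasson}. Like Eq.~\eqref{eq:S}, $S_{\lambda,L}$ is the
double integral of a probability distribution. For the EA model it has a limit
$S_{\lambda,\infty}$, from which it differs by at most $8\beta D/(\lambda^2L)$
(Appendix~\ref{app:thm1}).

\begin{theorem}\label{thm1}
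Let $L\ge3$ divide $M$.

(a) For all times and all field protocols,
\begin{equation}\label{eq:thm1}
T\bar\chi\le S_{\lambda,L}(Q)+\frac{2\delta}{\lambda^2}
+\frac{8\beta D}{\lambda^2L}+\frac{2\lambda^2}{3}.
\end{equation}

(b) There are constants $a_0,a_1$, depending only on $\beta$ and $D$, such that
$\delta\le a_1/L$ if $\tw-t_0\ge\tau_L=\exp(a_0L^D)$, and $\delta_0\le a_1/L$ if
$t_0\ge\tau_L$.

(c) If $L^{-1/2}\le\lambda\le1$, a ramp made of $\lceil\lambda\sqrt L\rceil$ equal
steps, each held for a time $\tau_L$, gives
\begin{equation}
T\bar\chi\ge S_{\lambda,L}(0)-O\big(\lambda^2+(\lambda^2L)^{-1/2}\big).
\end{equation}
\end{theorem}

Taking $L=M\to\infty$ in (a), the response of an infinite sample can exceed
$S_{\lambda,\infty}(Q)$ only by $2\delta/\lambda^2+2\lambda^2/3$. With random-sign
fields the proof applies to the ferromagnet as well. At finite field, this gives a
precise form to the explanation proposed in Ref.~\cite{Janus}: an excess of
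response has to be paid for with unrelaxed free energy.

Because $S_{\lambda,L}$ is nonincreasing, $Q$ may be replaced by any nonnegative
lower bound. For times $s_j\le t_0$ and real $b_j$, the Markov property and the
positivity of a square give
\begin{equation}
Q\ge2\sum_jb_jC(t+\tw,s_j)-\sum_{j,k}b_jb_kC(s_j,s_k).
\end{equation}
In particular $Q\ge C^2$, so noise measurements are enough to apply
Eq.~\eqref{eq:thm1}.

\paragraph*{The bound in terms of $C$ and $P(q,L)$}
We now wish to replace $S_{\lambda,L}(Q)$ by $S(C,L)$ itself. Overlap
distributions can be unstable under small perturbations, so, as in
Ref.~\cite{FMPP}, we add a weak random interaction to the model. We tile the
lattice with cells of side $L$ and place in each an independent mixed $p$-spin
term of strength $\kappa\le1$, Eq.~\eqref{eq:U}. It has finite range and changes
the free-energy density by at most $T\kappa^2$. Its relative amplitudes
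$y=(y_p)_{p\ge1}$ are drawn once, independently and uniformly in $[1,2]$, and are
the same for all cells. The dynamics runs in the whole lattice, while $P(q,L)$
belongs to one periodic cell with the same perturbation. Theorem~\ref{thm1} holds
for this model too.

\begin{theorem}\label{thm2}
Let $\lambda$, $\kappa$ and a tolerance $\delta_L$ depend on $L$ in such a way
that
\begin{equation}\label{eq:scales}
L^{-1}+\delta_L\ll\lambda^2\ll\kappa^2\le1\qquad(L\to\infty).
\end{equation}
There are numbers $\varepsilon_L(y)$, tending to zero in probability, such that
every experiment with $\delta_0,\delta\le\delta_L$, on any lattice whose side is a
multiple of $L$, obeys
\begin{equation}\label{eq:thm2}
T\bar\chi\le S(C,L)+\varepsilon_L .
\end{equation}
Moreover, $|S_{\lambda,L}(c)-S(c,L)|\le\varepsilon_L$ for all $c\in[0,1]$.
\end{theorem}

For negative $C$ we use the last expression in Eq.~\eqref{eq:S}. One admissible
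choice is $\kappa=L^{-1/8}$, $\lambda=L^{-1/4}$ and $t_0=\tw-t_0=\tau_L$. The
perturbation then vanishes, and the equilibrium size is tied to the age by
$L\propto(\ln\tw)^{1/D}$. There is no condition on the duration or the shape of
the ramp. Hence Eq.~\eqref{eq:thm2} applies at every value of $C$ that the
experiment reaches, and not only after the sample has relaxed in the field. By
Theorem~\ref{thm1}(c), slow ramps attain the maximum $S(0,L)$.

\paragraph*{What do dynamic data certify about $P(q)$?}
For $C\ge0$, Eq.~\eqref{eq:thm2} can be rewritten as
\begin{equation}
1-C-T\bar\chi\;\ge\;\E\langle(|q|-C)_+\rangle_L-\varepsilon_L .
\end{equation}
Equilibrium weight at overlaps above $C$ therefore forces a violation of the
fluctuation-dissipation theorem. This is a lower bound on the violation, whereas
Ref.~\cite{CDK} gives an upper one.

Since $x(c,L)$ is nondecreasing and $S(c,L)\le1-c$, a single point
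$(C,\bar\chi)$ also yields, for $0\le c<C<c'\le1$,
\begin{align}
x(c',L)&\ge\frac{T\bar\chi-(1-c')-\varepsilon_L}{c'-C},\\
x(c,L)&\le\frac{S(0,L)-T\bar\chi+\varepsilon_L}{C-c}.\label{eq:xup}
\end{align}
The constant $S(0,L)$ is measured by a slow ramp. Eq.~\eqref{eq:xup} then limits
the weight of small overlaps, the feature that separates the competing pictures of
the spin-glass phase. No knowledge of $\xi$ or $L_\mathrm{eff}$ is used. The same
two inequalities hold for the unperturbed model, with $Q$ in place of $C$, the
distribution defined by $S_{\lambda,L}$, and the explicit error of
Eq.~\eqref{eq:thm1}.

\paragraph*{Discussion}
The SDD of Ref.~\cite{Janus} is an empirical equality, fitted at one temperature
and for one protocol. We have obtained an inequality with the same static curve
that is proved for all temperatures and all field protocols.

The result has limits. It is informative only if $\lambda^2\gg\delta$, so it does
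not cover the limit $H\to0$ at fixed times. It neither proves nor refutes
Eq.~\eqref{eq:SDD} or the fitted $L_\mathrm{eff}$. The configuration must be
recorded some time before the field starts, so that $\delta$ is small. The time
$\tau_L$ is a worst-case guarantee, far beyond laboratory scales, although both
theorems are stated in terms of the true $\delta$. Theorem~\ref{thm2} needs a
perturbation stronger than the probe, and we have no rate for $\varepsilon_L$.
Whether heat-bath dynamics saturates the bound at intermediate $C$ remains open.

Several ingredients are borrowed. The relaxation of the free-energy density goes
back to Holley~\cite{Holley} and is central to Ref.~\cite{FMPP}.
Eq.~\eqref{eq:second} is the nonequilibrium second law~\cite{EV}. Constraining the
overlap with a reference is the construction of Franz and Parisi~\cite{FP}, and
its use to interpret aging is due to Franz and Virasoro~\cite{FV}.
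Appendix~\ref{app:sync} applies Panchenko's synchronization argument~\cite{Pmulti}.
Appendix~\ref{app:star} combines Talagrand's positivity argument~\cite{Pbook} with
many coupled replicas, in the spirit of Refs.~\cite{FPV,Subag}. The new step is
Lemma~\ref{lem:tilt}, which converts the memory of an arbitrary nonequilibrium
state into a bound on its response, together with its sharpening from $Q$ to $C$.

\appendix

\section{Model and observables}\label{app:model}
The torus of side $M$ is tiled by cells $B$ of $N=L^D$ sites. The Gibbs measure is
$\mu\propto e^{K}$, with
\begin{align}
K(\s)&=\beta\sum_{\langle ij\rangle}J_{ij}\s_i\s_j+\sum_BU_B(\s),\\
U_B(\s)&=\kappa\sqrt N\sum_{p\ge1}2^{-p}y_pX_{B,p}(\s).\label{eq:U}
\end{align}
The $J_{ij}=\pm1$ are independent and symmetric, and
\[
X_{B,p}(\s)=N^{-p/2}\!\!\sum_{i_1,\dots,i_p\in B}\!\!J'_{i_1\dots i_p}
\s_{i_1}\cdots\s_{i_p},
\]
with independent standard Gaussian $J'$. The covariance of $X_{B,p}$ is $q^p$,
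where $q$ is the overlap in the cell. The EA model is the case $\kappa=0$. We write
$J$ for all couplings. Averages are taken at fixed $y$.

The field adds $\beta H(s)\,\eta\cdot\s$ to $K$, where $H(s)$ is bounded and
piecewise continuous. Each spin is resampled at rate one from its conditional Gibbs
law, starting from a uniformly random configuration. The map $\s_i\to\eta_i\s_i$,
with the matching change of couplings, preserves the laws of $J$ and of the initial
state. Thus $m$, $W$ and $C$ are those of a uniform-field experiment.

Reconnect each bond that leaves a cell in a positive direction to the opposite face
of that cell. This gives independent periodic samples, with Gibbs measures $\mu_B$.
Since $DV/L$ bonds are moved, $\mu^\otimes=\prod_B\mu_B$ satisfies
\begin{equation}\label{eq:cut}
|\ln\mu-\ln\mu^\otimes|\le4\beta DV/L .
\end{equation}

We shall use the variational inequality
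\begin{equation}\label{eq:var}
\nu(F)-\KL(\nu\|\pi)\le\ln\pi(e^F),
\end{equation}
which is an equality for $\nu\propto e^F\pi$. We also use concentration. For a
fixed number of copies of a cell, restricted to any set that does not depend on the
disorder, the log-partition function has variance $O(N)$. This follows from the
Efron-Stein inequality for the $J_{ij}$ and the Poincar\'e inequality for the
Gaussian variables.

\section{Decay of the excess free energy}\label{app:decay}
\begin{lemma}\label{lem:decay}
Let the field be constant, with $\beta|H|\le1$, and let $\mu$ include it. For any
initial law, which may depend on $J$ and $\eta$, the law $\rho_s$ at time
$s\ge\tau_L$ satisfies $\E\,\KL(\rho_s\|\mu)\le a_1V/L$.
\end{lemma}

\begin{proof}
Put $f=\rho_s/\mu$ and $k(s)=\KL(\rho_s\|\mu)$. For a set $A$ of sites, let
\[
\mathcal E_A=\E_{\rho_s}\KL\big(\rho_s(\cdot|\s_{A^c})\,\|\,\mu(\cdot|\s_{A^c})\big).
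\]
If $\mu_i$ averages over $\s_i$, then $\dot f=\sum_i(\mu_if-f)$. Jensen's
inequality $\mu_i\ln f\le\ln\mu_if$ gives $-\dot k\ge\sum_i\mathcal E_{\{i\}}$.

The relative entropy with respect to a product measure is at most the sum of the
conditional ones. Apply this to $\mu^\otimes$, and use Eq.~\eqref{eq:cut} and
$|\ln\mu(\cdot|\s_{B^c})-\ln\mu_B|\le6\beta DL^{D-1}$. We get
\[
k\le\sum_B\mathcal E_B+10\beta DV/L .
\]

Let $o_B$ be the largest oscillation of $\ln\mu(\cdot|\s_{B^c})$. Then
\[
\mathcal E_B\le e^{o_B}\sum_{i\in B}\mathcal E_{\{i\}},\qquad
\mathcal E_B\le N\ln2+o_B .
\]
The second bound holds because no conditional probability is below
$2^{-N}e^{-o_B}$. The first is the Holley-Stroock argument~\cite{HS}. Each entropy
is an infimum over $u>0$ of the mean of $f\ln(f/u)-f+u\ge0$, where $u$ does not
depend on the spins being averaged. One may therefore pass to the uniform measure
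on the cell, tensorize, and return, at a total cost $e^{o_B}$.

Call $B$ good if $\max|U_B|\le4N$. In a good cell,
$e^{o_B}\le\tau_*=e^{(4\beta D+10)N}$. Since $U_B(\s)$ has variance at most $2N$, a
cell is bad with probability at most $2^{N+1}e^{-4N}$, and $\E o_B^2=O(N^2)$. Use
the first bound in good cells and the second in bad ones. Then
$k\le-\tau_*\dot k+R$, where $R$ does not depend on time and $\E R=O(V/L)$ by the
Cauchy-Schwarz inequality. Hence $k(s)\le R+k(0)e^{-s/\tau_*}$. As
$\E k(0)=O(V)$, it suffices to take $s\ge\tau_*\ln L$.
\end{proof}

This proves Theorem~\ref{thm1}(b).

\section{Work, response and memory}\label{app:thm1}
Let $\rho_s$ be the law of $\s(s)$ given $J$, $\s(t_0)$ and $\eta$, and let $\mu_s$
be the Gibbs measure in the field $H(s)$. The generator at time $s$ leaves $\mu_s$
invariant, so $\sum_\s\dot\rho_s\ln(\rho_s/\mu_s)\le0$. Also,
$\ln\mu_s=\ln\mu+\beta H(s)\eta\cdot\s+\mathrm{const}$. Integrating in time,
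\begin{equation}\label{eq:second}
V^{-1}\E\,\KL(\rho_{t+\tw}\|\mu)\le\delta+\beta W .
\end{equation}
Relative entropy with respect to $\mu^\otimes$ is at least the sum over the cell
marginals. By Eq.~\eqref{eq:cut}, the marginal of $\rho_{t+\tw}$ on a uniformly
chosen cell thus has mean relative entropy at most $Ne$ with respect to $\mu_B$,
where
\begin{equation}\label{eq:e}
e=\delta+\beta W+4\beta D/L .
\end{equation}
By convexity, this stays true if we condition on fewer variables. From
Eq.~\eqref{eq:chi},
\begin{equation}\label{eq:key}
\tfrac12\lambda^2T\bar\chi=\lambda m-e+\delta+4\beta D/L .
\end{equation}
It remains to bound $\lambda m-e$, which is a static problem.

\begin{lemma}\label{lem:tilt}
Fix the couplings of a cell. Let $\nu_\eta$ be any laws on the cell, indexed by
uniform signs $\eta\in\{\pm1\}^N$. Define $v=\E_\eta\nu_\eta(\s)$,
$Q_\nu=|v|^2/N$ and
\[
m_\nu=\frac{\E_\eta\nu_\eta(\eta\cdot\s)}N,\qquad
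e_\nu=\frac{\E_\eta\KL(\nu_\eta\|\mu_B)}N .
\]
Then, for $0<x\le1$,
\begin{equation}\label{eq:tilt}
\lambda m_\nu-e_\nu\le\tfrac12\lambda^2[G_J(x)-xQ_\nu]+\tfrac13\lambda^4 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Lambda(h)=\ln\langle e^{h\cdot\s}\rangle$. We use $\nu_\eta$ as a trial state
for a field that has been shifted along $v$. By Eq.~\eqref{eq:var},
\[
\E_\eta\Lambda(\lambda\eta+x\lambda^2v)\ge N(\lambda m_\nu+x\lambda^2Q_\nu-e_\nu).
\]
As a function of one $h_i$, $\Lambda$ is a shifted $\ln\cosh$ plus a constant, so
its fourth derivative is bounded by $2$. The first three moments of $\eta_i$ and
$g_i$ agree. Replacing $\eta$ by $g$ one site at a time therefore changes the left
side by at most $N\cdot2(1+3)\lambda^4/4!=N\lambda^4/3$.

The law of $g+x\lambda v$ has relative entropy $x^2\lambda^2NQ_\nu/2$ with respect
to that of $g$. Eq.~\eqref{eq:var} with $F=x\Lambda(\lambda g)$ then gives
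\[
\E_g\Lambda(\lambda g+x\lambda^2v)\le\tfrac12N\lambda^2[G_J(x)+xQ_\nu].
\]
Combining the three estimates proves the claim.
\end{proof}

\emph{Proof of Theorem~\ref{thm1}(a).} Fix all couplings, $\s(t_0)$ and a cell. Let
$\nu_\eta$ be the law of the cell at time $t+\tw$, given also the signs inside it.
These signs are independent of what has been fixed. The averages of $m_\nu$ and
$Q_\nu$ are $m$ and $Q$, and that of $e_\nu$ is at most $e$. Average
Eq.~\eqref{eq:tilt}, take the infimum over $x$, and use Eq.~\eqref{eq:key}.

\emph{Properties of $S_{\lambda,L}$.} By H\"older's inequality $G_J$ is
nondecreasing. Its limit at $x=0$ is $G_J(0)=2\E_g\Lambda(\lambda g)/(\lambda^2N)$,
so $S_{\lambda,L}(0)=\E G_J(0)$. We have $G_J(1)=1$, and
$\langle Y\rangle^x\ge\langle Y^x\rangle$ gives $G_J(x)\ge x$. Thus
$S_{\lambda,L}(1)=0$. By Eq.~\eqref{eq:Sl}, $S_{\lambda,L}$ is concave with slopes
in $[-1,0]$, so minus its slope is a distribution function. For $\kappa=0$,
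Eq.~\eqref{eq:cut} shows that $\E G_J$ changes by at most $8\beta D/(\lambda^2L)$
when $L$ is replaced by a multiple. Comparing $L$ and $L'$ through $LL'$ gives the
limit and the stated rate.

\emph{Proof of Theorem~\ref{thm1}(c).} Let
$\phi(\lambda)=V^{-1}\E\ln\mu(e^{\lambda\eta\cdot\s})$ and $\lambda_j=j\lambda/n$,
and let $m_j$ be the magnetization at the end of step $j$. At that time the mean
relative entropy per site is at most $a_1/L$ with respect to the Gibbs measure at
$\lambda_j$, and is nonnegative with respect to that at $\lambda_{j-1}$.
Subtracting,
\[
(\lambda/n)\,m_j\ge\phi(\lambda_j)-\phi(\lambda_{j-1})-a_1/L .
\]
The sum of the left sides over $j<n$ is $\lambda^2T\bar\chi/2$. Since
$\E_{\eta_i}\eta_i\tanh(h+\lambda\eta_i)\le\lambda$, we have
$\phi'(\lambda)\le\lambda$ and $\phi(\lambda_{n-1})\ge\phi(\lambda)-\lambda^2/n$.
Eq.~\eqref{eq:cut} and the replacement of $\eta$ by $g$ give
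\[
\phi(\lambda)\ge\tfrac12\lambda^2S_{\lambda,L}(0)-\tfrac13\lambda^4-4\beta D/L .
\]
The choice $n=\lceil\lambda\sqrt L\rceil$ completes the proof.

\section{Stability of the overlap distribution}\label{app:tools}
From here on we work in one cell, write $\mu$ for $\mu_B$, and assume
Eq.~\eqref{eq:scales}. Since $D\ge2$, we have $\sqrt N\ll\lambda^2N$.

Let $\psi_L(y)=N^{-1}\E\ln Z$ and $f_L(y)=[\psi_L(y)-\psi_L(0)]/\kappa^2$. This
function is convex, and Gaussian integration by parts gives
\begin{equation}\label{eq:df}
\partial_pf_L=4^{-p}y_p\,(1-\E\langle q^p\rangle).
\end{equation}
The $f_L$ are therefore equicontinuous on the compact set $[0,3]^{\mathbb N}$. Every
sequence of sizes has a subsequence along which they converge to a convex $f$. All
partial derivatives of $f$ exist at almost every $y\in[1,2]^{\mathbb N}$.
\emph{We fix such a subsequence and such a $y$.} Convergence in probability in
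Theorem~\ref{thm2} follows once the errors are shown to vanish in this setting.

\begin{lemma}\label{lem:tan}
Let $h_L$ be convex and differentiable in each coordinate. Suppose that
$h_L(y')\le f_L(y')+o(1)$ for each $y'$, and that $h_L(y)=f_L(y)+o(1)$. Then
$\partial_ph_L(y)\to\partial_pf(y)$.
\end{lemma}

\begin{proof}
By convexity, $\partial_ph_L(y)$ lies between the left and right difference
quotients of $h_L$. In the limit it lies between those of $f$. Now let the
increment tend to zero.
\end{proof}

Taking $h_L=f_L$, all moments of $q$ converge. We call the limit law $P$, so that
$\partial_pf(y)=4^{-p}y_p(1-\int q^p\,\mathrm{d}P)$.

We also need the Ghirlanda-Guerra (GG) identities~\cite{GG}. An array
$R_{\ell\ell'}$ of replica overlaps satisfies them if, given the overlaps of the
first $k$ replicas, $R_{1,k+1}$ has law
\begin{equation}\label{eq:GG}
\frac1k\,\mathrm{law}(R_{12})+\frac1k\sum_{\ell=2}^k\delta_{R_{1\ell}} .
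\end{equation}
A scalar, exchangeable, nonnegative-definite array with this property is
ultrametric, $R_{23}\ge\min(R_{12},R_{13})$, and has nonnegative entries
(Ref.~\cite{Pultra}; Theorems 2.14 and 2.16 of Ref.~\cite{Pbook}).

The identities can be enforced by an auxiliary term, which appears only in the
proofs. Let $\mathcal K_j$ be nonnegative-definite kernels with unit diagonal, and
let $Y_j$ be independent Gaussian processes with these covariances. Add to the
log-weight
\begin{equation}\label{eq:aux}
\sum_jz_jh_j,\qquad h_j=2^{-j}b\sqrt N\,Y_j,\qquad b^2=\lambda N^{-1/4},
\end{equation}
with $z_j$ uniform in $[1,2]$. This changes $N^{-1}\E\ln Z$ by
$O(b^2)=o(\lambda^2)$. If $\ln Z$ has fluctuations $O(\sqrt N)$, then the errors in
Eq.~\eqref{eq:GG}, tested against each $\mathcal K_j$, vanish on average over $z$
(Theorem 3.2 of Ref.~\cite{Pbook}; Theorem 2 of Ref.~\cite{Pmulti}).

We recall the argument, since it does not depend on the kernels. The function
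$\ln Z$ is convex in $z_j$, with derivative $\langle h_j\rangle$ of mean
$O(b^2N)$. Integrating the second derivative shows that the thermal fluctuations of
$h_j$ are $O(b\sqrt N)$ on average over $z_j$. Difference quotients of step $u$
bound the disorder fluctuations of $\langle h_j\rangle$ by $O(ub^2N+\sqrt N/u)$.
As $\sqrt N\ll b^2N$, both are $o(b^2N)$ for a suitable $u$. Hence, for bounded
$F$, $\E\langle Fh_j\rangle=\E\langle F\rangle\E\langle h_j\rangle+o(b^2N)$.
Integration by parts on both sides gives the identities.

\section{From fractional moments to $S(C,L)$}\label{app:sync}
Let $q(u)$ be the quantile function of $P$, and put
\[
S(c)=1-\int\max(c,q)\,\mathrm{d}P,\qquad G(x)=1-\int_x^1q(u)\,\mathrm{d}u .
\]

\begin{lemma}\label{lem:sync}
$P$ is supported on $[0,1]$, and $G_J\to G$ uniformly on $[0,1]$, in probability and
in mean.
\end{lemma}

\begin{proof}
Fix $0<x<1$. Let $u_\alpha$ be the points of a Poisson process of intensity
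$xu^{-1-x}\mathrm{d}u$, and let $w_\alpha=u_\alpha/\sum_\gamma u_\gamma$. For
independent, identically distributed $Z_\alpha>0$, the points $u_\alpha Z_\alpha$
have the law of $(\E Z_\alpha^x)^{1/x}u_\alpha$. Also,
$\E\sum_\alpha w_\alpha^2=1-x$~\cite{Pbook}.

Consider pairs $(\alpha,\s)$ with weight
$w_\alpha\exp[K(\s)+\sqrt s\,g_\alpha\cdot\s]$, where $0\le s\le\lambda^2$ and the
$g_\alpha$ are independent standard Gaussian vectors. For two replicas, let $A$ be
the indicator that their labels $\alpha$ agree. Add the term~\eqref{eq:aux} with the
kernels $q^p$, $p\ge1$, and $q^pA$, $p\ge0$.

Given the disorder common to all labels, the partition functions $Z_\alpha$ are
independent and identically distributed. Hence $\E\langle A\rangle=1-x$. Moreover,
$\ln\sum w_\alpha Z_\alpha$ has conditional mean $x^{-1}\ln\E Z_\alpha^x$ and
conditional fluctuations $O(1)$. That mean obeys the same bounded-difference and
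gradient bounds as a log-partition function. The total fluctuations are thus
$O(\sqrt N)$, and those of $G_J(x)$ vanish. Differentiating in $s$,
\begin{equation}\label{eq:Gs}
\E G_J(x)=\frac1{\lambda^2}\int_0^{\lambda^2}\!\mathrm{d}s\,
\big(1-\E\langle qA\rangle_s\big)+o(1),
\end{equation}
where $\E$ includes the average over $z$.

Take any sequence of values of $s$, and any $z$ for which the GG errors vanish along
a subsequence. The mean log-partition function per site differs from $\psi_L$ by
$O(\lambda^2)=o(\kappa^2)$, for all amplitudes $y'$. By Lemma~\ref{lem:tan} and the
analogue of Eq.~\eqref{eq:df}, the law of $q$ tends to $P$. Every limit array
$(q,A)$ satisfies Eq.~\eqref{eq:GG}. Therefore $q\ge0$, and both $q$ and $q+A$ are
ultrametric.

Suppose that, for some $c$, both $\{q<c,A=1\}$ and $\{q>c,A=0\}$ have positive
probability. By Eq.~\eqref{eq:GG}, with positive probability $q_{12}<c<q_{13}$,
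$A_{12}=1$ and $A_{13}=0$. Then $q_{23}=q_{12}$ and $A_{23}=0$. So $(q+A)_{23}$ is
strictly smaller than both $(q+A)_{12}$ and $(q+A)_{13}$, a contradiction.

The event $A=1$, of probability $1-x$, therefore carries the largest overlaps, and
$\E\langle qA\rangle_s\to\int_x^1q(u)\,\mathrm{d}u$. The sequence of $s$ was
arbitrary, so Eq.~\eqref{eq:Gs} gives $G_J(x)\to G(x)$. For $x=0$, use a single label
and Lemma~\ref{lem:tan} alone. For $x=1$, both sides equal $1$. Since $G_J$ is
bounded and monotone and $G$ is continuous, the convergence is uniform.
\end{proof}

The minimum of $G(x)-xc$ is attained at $x=P([0,c])$ and equals $S(c)$. Hence
$\inf_x[G_J(x)-xc]$, $S_{\lambda,L}(c)$ and $S(c,L)$ all tend to $S(c)$, uniformly
on $[0,1]$. This proves the last statement of Theorem~\ref{thm2}. On $[-1,1]$, $S$ is
concave, nonincreasing and $1$-Lipschitz, and it is constant for $c\le0$.

\section{From the clone overlap to the correlation}\label{app:star}
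We show that many low-lying configurations cannot all be closer to a common centre
than they are to each other. Let $I=[c_1,c_2]$. Let $\mathcal A_n$ be the set of
``stars'' $(\s^0,\s^1,\dots,\s^n)$ such that
\[
q(\s^0,\s^a)\in I\ \ (a\ge1),\qquad
\Big|\frac1n\sum_{a\ge1}\s^a\Big|^2\le NQ' .
\]
Put $\Xi_n=-\ln\mu^{\otimes(n+1)}(\mathcal A_n)$.

\begin{lemma}\label{lem:star}
Suppose that $c_1>0$, $0<Q'<c_1^2/c_2$ and $\theta=P([0,c_2])>0$. Then, for all
large $n$, $\liminf_L\E\,\Xi_n/(\kappa^2N)>0$.
\end{lemma}

\begin{proof}
Choose $k$ such that $\gamma=c_1-\sqrt{(c_2+1/k)Q'}>0$, and take any
$n>2/(\gamma\theta^{k-1})$. Suppose that $\E\,\Xi_n=o(\kappa^2N)$ along a
subsequence.

Consider the Gibbs measure on $\mathcal A_n$. Add the term~\eqref{eq:aux} with the
powers of the overlap between centres as kernels, and choose $z=z(L)$ so that the GG
errors vanish. Give the centre amplitudes $y'$, keep $y$ for the other $n$ copies,
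and call the partition function $Z_{\mathcal A}$. The function
\[
h_L(y')=\frac{N^{-1}\E\ln Z_{\mathcal A}-n\psi_L(y)-\psi_L(0)}{\kappa^2}
\]
is convex. Dropping the constraint gives $h_L\le f_L+o(1)$, and our supposition
gives equality up to $o(1)$ at $y'=y$. So Lemma~\ref{lem:tan} applies.

Let $(\tau^0,\dots,\tau^n)$ be a second replica of the star. Write
$r_a=q(\s^0,\tau^a)$ and $q_a=q(\s^0,\s^a)$. Integration by parts gives
\[
\partial_ph_L(y)=4^{-p}y_p\,\E\Big\langle1+\sum_{a\ge1}q_a^p-\sum_{a\ge0}r_a^p
\Big\rangle .
\]
Pass to a subsequential limit of all overlaps. The moments then match in the
identity
\[
\sum_{a\ge0}\mathrm{law}(r_a)=P+\sum_{a\ge1}\mathrm{law}(q_a),
\]
and so do the total masses. The last sum is supported on $I$. It follows that
\begin{equation}\label{eq:two}
\Prob(r_0\le c_2)\ge\theta,\qquad\sum_{a\ge1}\Prob(r_a<c_1)\le1 .
\end{equation}

Let $F_j$ be the event that the centres of $j$ replicas have all their mutual
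overlaps at most $c_2$. Given $F_j$, Eq.~\eqref{eq:GG} shows that a new centre
exceeds this overlap with a given old one with probability at most $(1-\theta)/j$.
A union bound gives $\Prob(F_{j+1})\ge\theta\,\Prob(F_j)$, so
$\Prob(F_k)\ge\theta^{k-1}$.

Let $\bar r$ be the overlap between the mean of these $k$ centres and the mean of
$\tau^1,\dots,\tau^n$ in a further replica. On $F_k$, the two means have squared
norms per site at most $c_2+1/k$ and $Q'$. By the Cauchy-Schwarz inequality,
$\bar r\le c_1-\gamma$ there. Convexity and Eq.~\eqref{eq:two} now give
\[
\gamma\theta^{k-1}\le\E(c_1-\bar r)_+\le\frac1n\sum_{a\ge1}\E(c_1-r_a)_+\le\frac2n ,
\]
which contradicts the choice of $n$.
\end{proof}

\section{Proof of Theorem~\ref{thm2}}\label{app:thm2}
Take any sequence of admissible experiments, one for each $L$. Choose a cell
uniformly, and keep only its couplings $J$, its signs $\eta$, and its configurations
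$\s^0$ at $t_0$ and $\s$ at $t+\tw$. The signs are independent of
$\omega=(J,\s^0)$, and $\E\,q(\s^0,\s)=C$. Let $\rho_J$ be the law of $\s^0$ given
$J$, and $\nu$ that of $\s$ given $(\omega,\eta)$. The argument leading to
Eq.~\eqref{eq:e} gives
\begin{equation}\label{eq:two-ent}
\E\,\KL(\rho_J\|\mu)=o(\lambda^2N),\qquad\E\,\KL(\nu\|\mu)\le Ne .
\end{equation}

\emph{Step 1: fixing the overlap.} Split $[-1,1]$ into $r$ intervals $I$ of length
$\Delta=2/r$. Let $p_I$ be the $\nu$-probability that $q(\s^0,\s)\in I$, and define
\[
\Gamma_I=\ln\big\langle e^{\lambda\eta\cdot\s}\,
\mathbf 1[q(\s^0,\s)\in I]\big\rangle,\qquad\bar\Gamma_I=\E_\eta\Gamma_I .
\]
The $p_I$-average of the relative entropies of the conditioned laws exceeds
$\KL(\nu\|\mu)$ by at most $\ln r$. Apply Eq.~\eqref{eq:var} to each of them. The
Efron-Stein inequality gives $\E_\eta|\Gamma_I-\bar\Gamma_I|\le\lambda\sqrt N$, so
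\begin{equation}\label{eq:bins}
N(\lambda m-e)\le\E\sum_Ip_I\bar\Gamma_I+o(\lambda^2N).
\end{equation}
By Jensen's inequality, $\bar\Gamma_I\le\lambda^2N/2$ always.

\emph{Step 2: a bound in each interval.} Let $I$ have endpoints $c_1<c_2$. We claim
that, with probability tending to one over $\omega$,
\begin{equation}\label{eq:claim}
\bar\Gamma_I\le\tfrac12\lambda^2N\,[S(c_1)+2\Delta+o(1)] .
\end{equation}
Let $\nu_\eta$ now denote the Gibbs measure in the field $\lambda\eta$, restricted to
$q(\s^0,\s)\in I$. Equality in Eq.~\eqref{eq:var} gives
$\bar\Gamma_I=N(\lambda m_\nu-e_\nu)$. By Lemmas~\ref{lem:tilt} and~\ref{lem:sync},
with probability tending to one,
\begin{equation}\label{eq:SQ}
\bar\Gamma_I\le\tfrac12\lambda^2N\,[S(Q_\nu)+o(1)] .
\end{equation}
If $c_1\le2\Delta$, or if $P([0,c_2])=0$, then
$S(Q_\nu)\le S(0)\le S(c_1)+2\Delta$ and the claim follows.

In the remaining case, consider the event
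\[
\mathcal B=\{\bar\Gamma_I\ge0,\ Q_\nu\le c_1-2\Delta\}.
\]
Outside $\mathcal B$, the claim is either trivial or follows from
Eq.~\eqref{eq:SQ}. We show that $\Prob(\mathcal B)\to0$.

Eq.~\eqref{eq:var} with the field $2\lambda\eta$ gives
$2\lambda m_\nu-e_\nu\le2\lambda^2$. On $\mathcal B$ we have
$e_\nu\le\lambda m_\nu$, hence $e_\nu\le2\lambda^2$. Put $Q'=c_1-\Delta$, which is
smaller than $c_1^2/c_2$. Fix $n\ge2/\Delta$ large enough for Lemma~\ref{lem:star}.

Define a law $\pi_J$ on $n+1$ configurations as follows. Draw $\s^0$ from $\rho_J$.
Then draw $\s^1,\dots,\s^n$ independently, from $\E_\eta\nu_\eta$ on $\mathcal B$ and
from $\mu$ otherwise. The chain rule, convexity and Eq.~\eqref{eq:two-ent} give
\[
\E\,\KL(\pi_J\|\mu^{\otimes(n+1)})\le o(\lambda^2N)+2n\lambda^2N=o(\kappa^2N).
\]
On $\mathcal B$, all overlaps with $\s^0$ lie in $I$. The mean of
$\s^1,\dots,\s^n$ has expected squared norm per site at most
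$Q_\nu+1/n\le Q'-\Delta/2$. Markov's inequality then yields
\[
\E\,\pi_J(\mathcal A_n)\ge\Prob(\mathcal B)\,\Delta/2 .
\]
If $\mathcal A_n$ is empty, $\Prob(\mathcal B)=0$. Otherwise, Eq.~\eqref{eq:var} with
$F=\Xi_n\mathbf 1_{\mathcal A_n}$ gives
\[
\pi_J(\mathcal A_n)\,\Xi_n\le\KL(\pi_J\|\mu^{\otimes(n+1)})+\ln2 .
\]
Since $\Xi_n$ has fluctuations $O(\sqrt N)$, we obtain
$\Prob(\mathcal B)\,\E\,\Xi_n=o(\kappa^2N)$. Lemma~\ref{lem:star} forces
$\Prob(\mathcal B)\to0$, which proves Eq.~\eqref{eq:claim}.

\emph{Step 3: conclusion.} Insert Eq.~\eqref{eq:claim} in Eq.~\eqref{eq:bins}, using
$\bar\Gamma_I\le\lambda^2N/2$ on the exceptional events. For $q\in I$ we have
$S(c_1)\le S(q)+\Delta$, and concavity gives $\E\,S(q(\s^0,\s))\le S(C)$. Thus
\[
\lambda m-e\le\tfrac12\lambda^2\,[S(C)+3\Delta+o(1)] .
\]
By Eqs.~\eqref{eq:key} and~\eqref{eq:scales}, and the uniform convergence of
$S(\cdot,L)$ to $S$,
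\[
\limsup_L\,[T\bar\chi-S(C,L)]\le3\Delta .
\]
Both $\Delta$ and the sequence of experiments were arbitrary. The error is therefore
uniform over admissible experiments, and Theorem~\ref{thm2} follows.

\end{document}
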